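# Weak Solutions and Soliton Stability for the Extended Reduced Ostrovsky Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepanyants' classification [*SIGMA* **4** (2008), 073] of stationary solutions of the extended reduced Ostrovsky equation is strengthened in two ways. First, all bounded continuous weak stationary solutions are found, which decides which compactons and compound waves actually satisfy the equation. Second, the smooth solitons are sorted by stability. On a stable background, all of them are spectrally stable if and only if the coefficients satisfy $p=q$, $p/q\ge2$ or $p/q<-1$. Strictly between the two integrable cases $p=q$ and $p=2q$, every smooth soliton is unstable. The proofs are analytic and use the continuation of the linearized equation to the complex poles of the soliton.

## 1 Introduction

The stationary solutions of the extended reduced Ostrovsky equation (exROE) were classified by Y.A. Stepanyants in paper [1]. The equation reads
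$$
\frac{\partial}{\partial x}\Big(\mathcal D^2u+\frac12pu^2+\beta u\Big)+q\mathcal Du=0,\qquad \mathcal D=\frac{\partial}{\partial t}+u\frac{\partial}{\partial x},\tag{1}
$$
where $p$, $q\neq0$ and $\beta$ are real constants. It is obtained from a shallow water wave equation by a change of variables [2, 3]. That equation is integrable for $p=q$ and $p=2q$, and fails the Painlevé test otherwise [4]. For $u=V+w(\chi)$, $\chi=x-Vt$, one integration gives
$$
w(ww_\chi)_\chi+\tfrac12(p+q)w^2+(pV+\beta)w=C_1.\tag{2}
$$

Parkes [2] solved (2) under restrictions on the constants. The phase-plane analysis of [1] removed these restrictions and produced periodic waves, solitons, compactons and compound waves. Further solutions and descriptions appear in [5, 6, 7]. The classification leaves two questions open. Equation (2) is singular at $w=0$, so a compound wave need not be a solution. Also, a phase portrait does not show which waves are stable. Stability theorems are available for periodic waves of the ordinary reduced Ostrovsky equation [8, 9, 10], but we know of none for the solitons of the non-integrable exROE.

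The first question is answered in Section 2. The rest of the paper concerns the solitons. They exist only for $p+q\ne0$ and have the form (cf. [2])
$$
u=u_0+\frac{12\kappa^2}{p+q}\,S,\qquad \chi=\frac{\kappa}{q}(mT-cz),\qquad V=u_0+\frac{c\kappa^2}{q},\tag{3}
$$
where $S=\operatorname{sech}^2z$, $T=\tanh z$, $\kappa>0$, and
$$
m=\frac{12q}{p+q},\qquad c=4+\frac{pu_0+\beta}{\kappa^2}.\tag{4}
$$
The soliton is smooth when $c-mS\neq0$ for $0\le S\le1$. For $c\ge4$ this means $c>m$. On a fixed background with $pu_0+\beta>0$, small amplitude corresponds to large $c$. We call a soliton *spectrally stable* if the linearized equation has no spectrum in the open right half-plane.

**Main result.** *If $pu_0+\beta<0$, every smooth soliton is spectrally unstable. If $pu_0+\beta\ge0$, the following statements hold.*

- **(A)** *If $m\le4$ or $m=6$, that is, if $p/q\ge2$, $p/q<-1$ or $p=q$, every smooth soliton is spectrally stable.*
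- **(B)** *If $4<m\le25/4$ and $m\ne6$, that is, if $23/25\le p/q<2$ and $p\ne q$, every smooth soliton has an unstable eigenvalue.*
- **(C)** *For every $m>4$, $m\ne6$, there is $c_0(m)$ such that the solitons with $c\ge c_0(m)$ have a pair of non-real unstable eigenvalues.*
- **(D)** *If $m<c<(4m-16)/3$, the soliton has a positive eigenvalue. This range is non-empty for $-1<p/q<-1/4$.*

*In particular, on a background with $pu_0+\beta>0$, all smooth solitons are spectrally stable if and only if $p=q$, $p/q\ge2$ or $p/q<-1$.*

Below we use the Evans function [11, 12]. The mechanism behind (C) is a familiar one: an internal mode leaves the edge of the continuous spectrum [13] and radiates waves of the opposite energy sign [14]. Reduction to a third-order Fuchsian equation was used by Cuccagna, Del Santo and Maeda [15] to exclude embedded eigenvalues for the generalized BBM equation, and subsection 5a is in the same spirit. To reach solitons of arbitrary amplitude we must also exclude imaginary zeros of the Evans function which are not eigenvalues. This is done by a Hardy-type inequality on the segment joining two complex poles of the soliton.

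## 2 Potential function, weak solutions and compound waves

Put $E=-(pV+\beta)/2$ and write (2) as
$$
(w^3/3)_{\chi\chi}=ww_\chi^2+C_1+2Ew-\tfrac12(p+q)w^2.\tag{5}
$$
We follow the approach of Lenells [16] to the Camassa–Holm equation. A bounded continuous function $w$ is called a *weak solution* if $|w|^{1/2}w\in H^1_{\rm loc}$ and (5) holds in distributions. Here $ww_\chi^2$ means $\frac49\operatorname{sgn}w\,[(|w|^{1/2}w)_\chi]^2$. The constant $C_1$ is the same on the whole line, because (1) is the derivative of (5).

**2a.** Where $w\ne0$, a weak solution is smooth and
$$
(ww_\chi)^2=R(w),\qquad R(w)=2C_2+2C_1w+2Ew^2-\tfrac13(p+q)w^3.\tag{6}
$$
In the time $\int \mathrm d\chi/w$ this is the motion of a particle in the potential $-R/2$. The particle turns at a simple nonzero root of $R$ and approaches a multiple nonzero root asymptotically. If it moves towards $w=0$ without meeting a root, it arrives at finite $\chi$, since $\int|w|R^{-1/2}\mathrm dw$ converges at zero. A cubic cannot have two multiple roots. Hence, on a maximal interval where $w\neq0$, a bounded solution is one of the following.

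1. A constant, a periodic wave or a soliton (3), defined on the whole line.
2. An *arch* on a finite interval, which goes from zero to a simple root of $R$ and back.
3. A *tail* on a half-line, which joins zero to a multiple root.

**2b.** Take any family of disjoint open intervals. Place an arch or a tail on each of them, with common $V$ and $C_1$ and uniformly bounded heights. The constant $C_2$ may change from one interval to another. Put $w=0$ on the remaining set $\Sigma$. By 2a, every weak solution which vanishes somewhere has this form.

*Such a function is a weak solution if and only if $C_1=0$ or $\Sigma$ has measure zero.*

Indeed, $R$ vanishes at the height of each piece, so $C_2$ and $ww_\chi$ are uniformly bounded. Thus $w^2$ is Lipschitz, $w$ is continuous, and $w^2w_\chi$ vanishes at the finite ends of each piece. Integration of (5) over an arch, where $w$ has one sign, shows that $\int|w|w_\chi^2\,\mathrm d\chi$ is at most a fixed constant times the length of the arch. The same argument gives local integrability on the tails, of which there are at most two.

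The piecewise derivatives of $|w|^{1/2}w$, $w^3/3$ and $w^2w_\chi$, extended by zero to $\Sigma$, are therefore locally integrable, and the first is in $L^2_{\rm loc}$. Each has zero integral over every arch, so they are the distributional derivatives. Consequently (5) holds outside $\Sigma$, while on $\Sigma$ it reads $0=C_1$. This proves the statement.

It follows that an isolated compacton is a weak solution exactly when $C_1=0$. The arches of cases 3a, 3c, 4a and 4c of [1] have $C_1\ne0$ and can occur only in chains without gaps. On the other hand, one chain may contain arches with different $C_2$. The list also includes the parabolic arches of [2], with $C_1=C_2=0$ and $E>0$, which are absent from [1].

## 3 Linearized equation and Evans function

Add to the soliton a small perturbation $e^{\kappa\lambda t}U(\chi)$. The linearized equation is a third-order equation $\mathcal L(\lambda)U=0$. The *spectrum* consists of those $\lambda$ for which $\mathcal L(\lambda):H^3(\mathbb R)\to L^2(\mathbb R)$ is not invertible.

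Put $h=c-mS$ and let a prime denote $\mathrm d/\mathrm dz$. By (3),
$$
qw=-\kappa^2h,\qquad w\partial_\chi=\kappa\partial_z,\qquad (p+q)w+pV+\beta=\kappa^2(12S-4).
$$
If $wU=e^{-\lambda z}\phi$, the variations of $\mathcal Du$ and $\mathcal D^2u$ are $\kappa e^{-\lambda z}\phi'/w$ and $\kappa^2e^{-\lambda z}[(\phi'/w)'+w''\phi/w^2]$. Substitution into (1) gives
$$
\phi'=h\psi,\qquad \psi'=Q\phi-g,\qquad g'=\lambda(g-\phi),\qquad Q=\frac{4-12S}{h}-\frac{h''}{h^2},\tag{7}
$$
where the first two equations define $\psi$ and $g$.

**3a.** The limit of (7) at infinity has solutions proportional to $e^{\mu z}$, where
$$
P(\mu):=(\mu-\lambda)(\mu^2-4)-c\lambda=0.
$$
With $b=c-4$ this can be written as
$$
(\mu-\lambda)(\mu^2+b)=c\mu,\qquad\text{or}\qquad \lambda=\frac{\mu(\mu^2-4)}{\mu^2+b}.\tag{8}
$$
The operator $\mathcal L(\lambda)$ has the same limit at both ends. It is therefore Fredholm exactly when no root has $\mu-\lambda\in i\mathbb R$, and then its index is zero [12, Chapter 3].

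If $b<0$, put $\mu-\lambda=iK$ and let $K\to\infty$. One solution $\mu$ of (8) tends to $\sqrt{-b}$, so $\operatorname{Re}\lambda>0$. This proves instability for $pu_0+\beta<0$.

Let $b\ge0$ and $\operatorname{Re}\lambda>0$. Since $c/(\mu-\lambda)=\mu+b/\mu$, any root with $\operatorname{Re}\mu>0$ has $\operatorname{Re}\mu>\operatorname{Re}\lambda$. No root can thus lie on the line $\operatorname{Re}\mu=\operatorname{Re}\lambda$. For real $\lambda$ we have $P(\lambda)<0$, so one root exceeds $\lambda$, while the other two have negative sum and non-negative product. Hence throughout the half-plane
$$
\operatorname{Re}\mu_1>\operatorname{Re}\lambda>0\ge\operatorname{Re}\mu_{2,3},
$$
and the unstable spectrum consists of eigenvalues. From now on $c>\max(4,m)$. The value $c=4$ is treated at the end of 5f.

For $\lambda=i\omega$ and $\mu=ik$, equation (8) becomes $\omega=k(k^2+4)/(k^2-b)$. By conjugation it suffices to take $\omega>0$. There is always a root $k_3\in(-\sqrt b,0)$. On $k>\sqrt b$ the function $\omega(k)$ has a single minimum $\omega_*$, at the point $k_*$ where
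$$
k_*^4-(3b+4)k_*^2-4b=0.
$$
The root $\mu_1$ extends continuously to the imaginary axis. For $\omega<\omega_*$ it has positive real part, and for $\omega=\omega_*$ it is the double root $ik_*$. For $\omega>\omega_*$ there are three real roots $k_1>k_2>0>k_3$. Then $\mu_1=ik_1$, since $\mathrm d\omega/\mathrm dk>0$ only at $k_1$.

**3b.** Put $d=c-m>0$ and make the substitution
$$
\phi=d\eta+T\xi,\qquad h\psi=-(c+2d)T\eta+(1-3T^2)\xi,\tag{9}
$$
whose determinant is $h$. System (7) becomes
$$
\eta'=T(2\eta+g),\qquad \xi'=-2T\xi-dg-(c+4d)\eta,\qquad g'=\lambda(g-T\xi-d\eta).\tag{10}
$$
To verify this, note that (9) and (10) give $\phi'=h\psi$ and
$$
T\phi'+(2-3S)\phi=-h\eta,\qquad \phi''=(4-12S)\phi-2mS\eta-hg.
$$
Elimination of $\eta$ gives the second equation of (7).

In the variable $e^{2z}$, system (10) is Fuchsian with singular points $0$, $-1$, $\infty$. We use the standard local theory of such systems [17, Chapter 4]. Write $\mu=\mu_1$. Let $v$ be the solution with $\phi\sim e^{\mu z}$ at $-\infty$ which equals $e^{\mu z}$ times an analytic function of $e^{2z}$ in the unit disc. With $\lambda$ given by (8), it depends analytically on $\mu$, $m$, $c$ as long as $\operatorname{Re}\mu_{2,3}<\operatorname{Re}\mu+2$.

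Differentiation shows that for two solutions $\Psi_1,\Psi_2$ the symmetric form
$$
\mathcal B(\Psi_1,\Psi_2)=\phi_1(z)\psi_2(-z)+\psi_1(z)\phi_2(-z)+\lambda^{-1}g_1(z)g_2(-z)\tag{11}
$$
does not depend on $z$. By (9), the pair $(\phi,\psi)$ may be replaced here by $(\eta,\xi)$. Define the Evans function by
$$
\mathcal E=\mathcal B(v,v)=\big(2\phi\psi+g^2/\lambda\big)\big|_{z=0}.\tag{12}
$$

When the roots are distinct, expand $v$ as $(\phi,\psi,g)=\sum_jy_j\,\big(1,\mu_j/c,(4-\mu_j^2)/c\big)$. Then
$$
y_j'=\mu_jy_j+\frac{(cQ-4)\phi-m\mu_jS\psi}{cN_j},\qquad N_j=\frac{P'(\mu_j)}{c(\mu_j-\lambda)},\tag{13}
$$
and $\mathcal E=\sum_jN_jy_j(z)y_j(-z)$. Letting $z\to+\infty$, we get $\mathcal E=N_1D$ with $D=\lim e^{-\mu z}y_1$, and hence
$$
c\,\mathcal E=cN_1+\int_{-\infty}^{\infty}e^{-\mu z}\big[(cQ-4)\phi-m\mu S\psi\big]\mathrm dz.\tag{14}
$$
These formulae persist when $\mu_2=\mu_3$. For $\operatorname{Re}\lambda>0$ we have $N_1\ne0$ and $D=\lim e^{-\mu z}\phi$. By 3a, the unstable eigenvalues are exactly the zeros of $\mathcal E$ in this half-plane.

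**3c.** Let $\lambda\to\infty$ in the closed right half-plane. Then $\mu=\lambda+O(1/\lambda)$, $\mu_{2,3}\to\pm i\sqrt b$, $1/N_1=O(|\lambda|^{-3})$ and $1/N_{2,3}=O(1)$. Use the unknowns $e^{-\mu z}y_1$ and $|\lambda|^{-3/2}e^{-\mu z}y_{2,3}$ in (13). All coupling coefficients are $O(S)$, and those in the first equation are $O(|\lambda|^{-1/2}S)$. Gronwall's inequality gives $D\to1$, locally uniformly in $m$ and $c$. So there are no large zeros.

At $\lambda=0$ the solution $v$ is $\eta=g=0$, $\xi=-S/4$. For small $\lambda$ put $X=\eta+g/2-\lambda\xi/8$ and $Y=g-\lambda\xi/2$. From (10),
$$
(SX)'=\tfrac18\lambda S\,[(4+d)g+c\eta],\qquad Y'=\tfrac12\lambda\,[(2+d)g+(c+2d)\eta].
$$
All Taylor coefficients of $v$ in $\lambda$ decay at $-\infty$, so $X,Y=O(\lambda^2)$. Thus $g=\lambda\xi/2$ and $\eta=-\lambda\xi/8$ up to $O(\lambda^2)$. The first equation now gives $X(0)=-\lambda^2(16+4d-c)/384+O(\lambda^3)$. Since $\mathcal E=2X\xi+Y^2/\lambda$ at $z=0$,
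$$
\mathcal E=\frac{16+3c-4m}{768}\,\lambda^2+O(\lambda^3).\tag{15}
$$
On the positive axis $\mathcal E$ is real, and it is positive for large $\lambda$. If $3c<4m-16$ it changes sign, which proves (D).

## 4 Particular cases: $p=2q$ and $p=q$

Here $m=4$ or $m=6$. Since $h'''=(4-12S)h'$, the functions
$$
\phi=h'Z-hZ',\qquad \psi=\phi'/h,\qquad g=Z'''+(12S-4)Z'
$$
satisfy the first two equations of (7) for any $Z$. The known two-soliton solutions (see [3, 4]) suggest the choice $Z=(e^{\mu z}(a+T))'$ with constant $a$. It gives
$$
\begin{aligned}
e^{-\mu z}g&=\mu^2(\mu^2-4)(a+T)+4\mu(\mu^2+3\mu a+2)S,\\
e^{-\mu z}\phi&=-c\mu^2(a+T)+\mu(m\mu a+2m-2c)S-\big(c+\tfrac12m\mu^2+m\mu a\big)S'.
\end{aligned}
$$
In the third equation of (7) the coefficient of $a+T$ vanishes by (8). The coefficients of $S'$ and $S$ vanish if
$$
4\mu(\mu^2+3\mu a+2)=\lambda\big(c+\tfrac12m\mu^2+m\mu a\big),\qquad (m-6)(\mu^2+4\mu a+4)=0.\tag{16}
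$$
The solution is then a multiple of $v$, and $D=(a+1)/(a-1)$.

**4a.** For $m=4$, both conditions hold with $a=-(\mu^2+4)/(4\mu)$, so
$$
D=\Big(\frac{\mu-2}{\mu+2}\Big)^2.\tag{17}
$$
There are no unstable eigenvalues. In the closed right half-plane $\mathcal E/\lambda^2$ vanishes only at $\lambda=\pm i\omega_*$, where $N_1=0$.

**4b.** For $m=6$, the first condition gives
$$
a=-\frac{\mu^4+(16+3b)\mu^2+16+12b}{6\mu(\mu^2+4+2b)},\qquad D=\Big(\frac{\mu-2}{\mu+2}\Big)^2\,\frac{\mu^2-2\mu+4+3b}{\mu^2+2\mu+4+3b}.
$$
The additional zeros $\mu=1\pm i\sqrt{3+3b}$ correspond to the imaginary values $\lambda=\pm3i(4+3b)/(2\sqrt{3+3b})$. Thus (A) holds in both integrable cases.

## 5 General case: $(p-q)(p-2q)\ne0$

Consider first $\lambda=i\omega$ with $\omega>0$. Solutions of (10) are analytic in the $z$-plane cut along the imaginary axis from $\pm i\pi/2$ to $\pm i\infty$. If $\Psi=(\eta,\xi,g)$ is a solution, so is
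$$
\Psi^\dagger(z)=\big(\overline{\eta(-\bar z)},\,-\overline{\xi(-\bar z)},\,\overline{g(-\bar z)}\big).
$$
Hence the Hermitian form
$$
[\Psi_1,\Psi_2]=i\mathcal B(\Psi_1,\Psi_2^\dagger)=i\big(\xi_1(z)\overline{\eta_2(\bar z)}-\eta_1(z)\overline{\xi_2(\bar z)}\big)+\omega^{-1}g_1(z)\overline{g_2(\bar z)}\tag{18}
$$
does not depend on $z$. Its signature is $(2,1)$. Moreover $[v,v^\dagger]=i\mathcal E$ and $[v^\dagger,v^\dagger]=[v,v]$.

For $\omega\ge\omega_*$, let $v_j$ be built from the root $ik_j$ in the same way as $v=v_1$. Evaluation at $-\infty$ shows that solutions with different $k_j$ are orthogonal and that
$$
[v_j,v_j]=iN_j=\frac{k_j^2+4}{c^2\omega}\prod_{l\ne j}(k_j-k_l).\tag{19}
$$

**5a.** *If $m\neq4,6$, then $\mathcal E(i\omega)\ne0$ for $0<\omega\le\omega_*$.*

Near the pole $z=i\pi/2$ put $\zeta=z-i\pi/2$, so that $T=1/\zeta+\zeta/3+\dots$. The local exponents of (10) are $-2,0,2$. We first show that a solution which is single-valued near the pole vanishes there. Such a solution is meromorphic, and we denote its Laurent coefficients by subscripts.

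If its leading order is $-2$, take $\xi_{-2}=1$. System (10) gives in turn
$$
g_{-2}=\frac\lambda2,\quad \eta_{-2}=-\frac\lambda8,\quad \xi_{-1}=\frac{\lambda c}8,\quad g_{-1}=-3\eta_{-1}=\frac{\lambda^2(m-4)}8,\quad \xi_0=\frac{(c+d)g_{-1}}6-\frac13.
$$
The residue of the third equation then requires $\lambda(6-m)g_{-1}=0$, which is false.

If its leading order is $0$, take $(\eta_0,\xi_0,g_0)=(1,0,-2)$. Then
$$
\xi_1=-\frac{c+2d}3,\qquad g_1=-\eta_1=\frac{\lambda(m-6)}3,\qquad \xi_2=\frac{(c+3d)g_1}4.
$$
The first equation requires $g_2=0$, whereas the third gives $g_2=\lambda(4-m)g_1/8\ne0$. So only the order $2$ is possible.

Suppose now that $\mathcal E(i\omega)=0$. We have $[v,v]=0$, by decay at $-\infty$ if $\omega<\omega_*$ and by (19) if $\omega=\omega_*$. The form therefore vanishes on the span of $v$ and $v^\dagger$. Its signature forces $v^\dagger$ to be proportional to $v$.

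Thus the shift $z\mapsto z+i\pi$ multiplies $v$ by $e^{i\pi\mu}$ in the left half-plane and by $e^{-i\pi\bar\mu}$ in the right one. It follows that $v$ is an eigenvector of the monodromy around the pole. The exponents are integers, so the eigenvalue is $1$ and the two multipliers coincide. Hence $v$ is single-valued and vanishes at the pole. The function $e^{-\mu z}v$ is then entire and $i\pi$-periodic, and it is bounded because $\operatorname{Re}\mu\ge0$. By Liouville's theorem it vanishes identically, a contradiction.

**5b.** For any solution put $A_\pm(\Psi)=\lim_{z\to\pm i\pi/2}\xi\cosh^2z$. This is the coefficient of the most singular local solution, and it does not depend on the direction of approach. If $A_+=A_-=0$, then $\eta$ and $g$ have finite limits at both poles and $\xi\to0$ there. Denote the limits of $g$ by $g_\pm$.

*If $m\le25/4$ and $A_+(\Psi)=A_-(\Psi)=0$, then $|g_+|\le|g_-|$.*

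On the segment $z=is$, $|s|<\pi/2$, put $\xi=-i\sigma$. System (10) becomes real:
$$
\eta_s=-(2\eta+g)\tan s,\quad \sigma_s=2\sigma\tan s+dg+(c+4d)\eta,\quad g_s=-\omega(g-\sigma\tan s-d\eta).\tag{20}
$$
We may treat the real and imaginary parts separately, so let the solution be real. Differentiate $\eta\sigma+g^2/(2\omega)$ and $\sigma\cos^2s$ and integrate over the segment. This gives
$$
\frac{g_-^2-g_+^2}{2\omega}=\int\big[g^2-2dg\eta-(c+4d)\eta^2\big]\mathrm ds,\qquad \int\big[dg+(c+4d)\eta\big]\cos^2s\,\mathrm ds=0.\tag{21}
$$

Put $f=\eta-\eta(0)\cos^2s$. By the second relation, replacing $\eta$ by $f$ lowers the first integral by $(c+4d)\eta(0)^2\int\cos^4s\,\mathrm ds\ge0$. Also $g=-2f-f_s\cot s$, and $f=O(s^2)$ at $s=0$. Integration by parts yields
$$
-2\int gf\,\mathrm ds=\int(4+\csc^2s)f^2\,\mathrm ds\ge5\int f^2\,\mathrm ds.
$$
The Cauchy–Schwarz inequality then gives $\int g^2\ge\frac{25}4\int f^2$. Therefore
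$$
\frac{g_-^2-g_+^2}{2\omega}\ge\Big(\frac{25}4+5d-c-4d\Big)\int f^2\,\mathrm ds=\Big(\frac{25}4-m\Big)\int f^2\,\mathrm ds\ge0.
$$

**5c.** *If $m\le25/4$, then $\mathcal E(i\omega)\ne0$ for $\omega>\omega_*$.*

By (19), we may rescale $v=v_1$, $v_2$, $v_3$ so that $[v_j,v_j]=1,-1,1$. In the left half-plane $v_j(z-i\pi)=\theta_jv_j(z)$, where $\theta_j=e^{\pi k_j}$. Note that $\theta_1>\theta_2>1>\theta_3$.

Suppose that $\mathcal E(i\omega)=0$. Then $v^\dagger$ is orthogonal to $v_1$ and $[v^\dagger,v^\dagger]=1$. Hence
$$
v^\dagger=c_2v_2+c_3v_3,\qquad |c_2|^2=n,\quad |c_3|^2=1+n,\quad n\ge0.
$$
The shift by $-i\pi$ multiplies $v$ by $\theta_1$ in the left half-plane, and it multiplies $v^\dagger$ by $\theta_1$ in the right one. So both solutions satisfy $A_-=\theta_1A_+$. Also $|A_+(v^\dagger)|=|A_+(v)|$. For a suitable $\varepsilon$ with $|\varepsilon|=1$, the solution $\Psi=v-\varepsilon v^\dagger$ therefore has $A_+=A_-=0$.

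Pair $\Psi(z)$, $\Psi(z-i\pi)$ and $\Psi(z+i\pi)$ with $\Psi$ by means of (18), working in the left half-plane. Evaluate each pairing once from the expansion in the $v_j$ and once at a pole. With $(n_1,n_2,n_3)=(1,-n,1+n)$ we obtain
$$
2=\sum n_j=\frac{g_+\bar g_-}{\omega},\qquad \sum n_j\theta_j=\frac{|g_-|^2}\omega,\qquad \sum\frac{n_j}{\theta_j}=\frac{|g_+|^2}\omega.\tag{22}
$$
The ratio $\rho=g_+/g_-$ is thus positive, and $\rho\le1$ by 5b. The last two sums equal $2/\rho$ and $2\rho$. It follows that $\sum n_j\big(1-\frac1{\rho\theta_j}\big)(\theta_j-\theta_1)=0$, that is,
$$
n(\theta_1-\theta_2)\Big(\frac1{\rho\theta_2}-1\Big)=(1+n)(\theta_1-\theta_3)\Big(\frac1{\rho\theta_3}-1\Big).
$$
The right-hand side is positive because $\rho\theta_3<1$. Each of its three factors exceeds the corresponding factor on the left, so the equality is impossible.

**5d.** Consider now the limit $c\to\infty$. Put $\mu=ik_*+\alpha$, where $\alpha$ and $m$ lie in bounded complex sets and $\operatorname{Re}\alpha\ge-1/4$. From 3a we have $k_*^2=3c+O(1)$ and $\omega_*=\frac32k_*+o(1)$. Expansion of (8) gives
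$$
\Lambda:=\tfrac49k_*(\lambda-i\omega_*)\to-i\alpha^2,\qquad \mu_2=ik_*-\alpha+o(1),\qquad \mu_3=-\tfrac i2k_*+o(1).
$$
Also $cQ-4=-12S+O(S/c)$. By (13), the functions $\Phi_1=e^{-\mu z}\phi$ and $\Phi_2=e^{-\mu z}c\psi/\mu$ satisfy
$$
\binom{\Phi_1}{\Phi_2}=\binom11+\int_{-\infty}^z\sum_j\binom1{\mu_j/\mu}\frac{\mu_j-\lambda}{P'(\mu_j)}\,e^{(\mu_j-\mu)(z-y)}\Big[(cQ-4)\Phi_1-\frac{m\mu_j\mu}{c}S\Phi_2\Big](y)\,\mathrm dy.\tag{23}
$$

The term $j=3$ carries a factor $O(c^{-1/2})$. The terms $j=1,2$ together form a divided difference, which is regular at $\mu_1=\mu_2$. In these two terms $(\mu_j-\lambda)/(\mu_j-\mu_3)\to-1/3$ and $\mu_j\mu/c\to-3$, and the derivatives of these factors and of $\mu_j/\mu$ with respect to $\mu_j$ tend to zero. Both components of the integrand therefore tend to
$$
\frac{1-e^{-2\alpha(z-y)}}{2\alpha}\,S(y)\,(4\Phi_1-m\Phi_2)(y).
$$
The kernel is $O(e^{z-y}S(y))$ and differs from its limit by $o(1)e^{z-y}S(y)$. In the norm $\sup e^{-\max(z,0)}|\Phi|$ it has the integrable majorant $Ce^{-|y|}$. The Neumann series thus converges uniformly, and we may pass to the limit.

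In the limit $\Phi_1=\Phi_2=e^{-\alpha z}\varphi$, where $\varphi$ solves the Pöschl–Teller equation $\varphi''+(m-4)S\varphi=\alpha^2\varphi$. With $\ell(\ell+1)=m-4$,
$$
\varphi=e^{\alpha z}\,{}_2F_1\big(-\ell,\ell+1;1+\alpha;\tfrac12(1+T)\big).
$$
Formula (14) holds for all these $\alpha$ by analytic continuation, and $cN_1\to-6\alpha$. Using Gauss' summation formula we find
$$
c\,\mathcal E\to-6\alpha+3(m-4)\int_{-\infty}^\infty e^{-\alpha z}S\varphi\,\mathrm dz=-\frac{6\,\Gamma(1+\alpha)^2}{\Gamma(\alpha-\ell)\,\Gamma(1+\alpha+\ell)}.\tag{24}
$$
The convergence is locally uniform in $\alpha$ and $m$, so the derivatives converge as well.

**5e.** Let $m>4$, $m\ne6$, and take $\ell>0$. At $\alpha=\ell$ the limit (24) has a simple zero with negative derivative, and $\varphi(0)=2^{-\ell}$. Regard $F=c\,\mathcal E/\phi(0)^2$ as a function of $\Lambda$ in a small disc centred at $-i\ell^2$. At the centre, $\mathrm d\alpha/\mathrm d\Lambda\to i/(2\ell)$. For large $c$, Hurwitz's theorem gives a zero $\Lambda_c$ of $F$ in the disc, and $\operatorname{Im}(\mathrm dF/\mathrm d\Lambda)<0$ throughout the disc.

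The vertical diameter of the disc corresponds to $\lambda=i\omega$ with $0<\omega<\omega_*$. There $[v,v]=0$, which means $2\operatorname{Im}(\psi/\phi)=|g/\phi|^2/\omega$. Together with (12) this gives the exact relation
$$
\operatorname{Im}F=\frac{2c}{\omega}\Big(\operatorname{Im}\frac{g(0)}{\phi(0)}\Big)^2\ge0.\tag{25}
$$
Since $\operatorname{Im}F$ decreases strictly from left to right, $\operatorname{Re}\Lambda_c\ge0$. Equality is excluded by 5a. The corresponding $\lambda$ and its conjugate are thus non-real unstable eigenvalues, which proves (C).

**5f.** Let $m\le25/4$, $m\ne4,6$ and $c>\max(4,m)$. The coefficient in (15) is positive. By 3c, 5a and 5c, the function $\mathcal E/\lambda^2$ has no zeros on the imaginary axis or at large $|\lambda|$. It is analytic for $\operatorname{Re}\lambda>0$ and jointly continuous in $\lambda,m,c$ up to the axis. By the argument principle, the number of unstable zeros is constant on each of the three connected parameter sets
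$$
m<4,\qquad 4<m<6,\qquad 6<m\le25/4.
$$
On the last two this number is positive by 5e, which proves (B).

For the first set, fix a large $c$ and let $m$ approach $4$ from below. By 4a, unstable zeros could occur only near $\lambda=\pm i\omega_*$. By conjugation it suffices to consider $\mu$ near $ik_*$. The linear part of (24) at $\alpha=0$, $m=4$ is $-6[\alpha-(m-4)]$. Hence the zero $\alpha=0$ found in 4a is simple, and it continues to a unique nearby zero $\alpha(m)$ with $\operatorname{Re}\,\mathrm d\alpha/\mathrm dm>0$ at $m=4$. For $m$ slightly below $4$ this zero has $\operatorname{Re}\mu<0$, whereas an unstable eigenvalue has $\operatorname{Re}\mu_1>0$. The number of unstable zeros is therefore zero for all $m<4$, $c>4$.

Finally, an unstable zero at $c=4$ would persist for slightly larger $c$, by Hurwitz's theorem. So there is none, and (A) is proved.

## 6 Conclusion

The continuous bounded weak stationary solutions of the exROE are the smooth waves and the chains of arches and tails with a common constant $C_1$. Flat pieces, and hence isolated compactons, are allowed only for $C_1=0$.

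The solitons of [1] look alike on the phase plane, but they differ in stability. On a background with $pu_0+\beta>0$, all of them are spectrally stable exactly when $p=q$, $p/q\ge2$ or $p/q<-1$. The integrable case $p=2q$ is the edge of a stable range, while the integrable case $p=q$ is an isolated stable point. For every other ratio $p/q\ne-1$, all sufficiently small solitons have an oscillatory instability, with frequency close to $\frac32\sqrt{3(pu_0+\beta)}$.

The stability of each individual smooth soliton is decided for $p/q<-1$ and for $p/q\ge23/25$. For $-1<p/q<23/25$ the inequality of 5b is not available, and the solitons with $(4m-16)/3\le c<c_0(m)$ remain undecided. Nonlinear stability and the stability of periodic and singular waves have not been considered.
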